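\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\fr}{\mathfrak}
\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title{Pointwise taut Lie groups, shortest geodesic loops and Wolf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C. Gorodski asked whether a left-invariant metric on a compact Lie group must be bi-invariant if all its geodesic segments have even Morse index. For simple groups, an affirmative answer is known in rank at most three and has been announced for $Spin(8)$. We give an affirmative answer for all the groups $Spin(n)$ and $SO(n)$ with $n\geq 11$, and for $E_7$ and $E_8$. The proof rests on a structure theorem that holds for every compact simple group: either the shortest geodesic loops of such a metric are those of a totally geodesic simple subgroup with bi-invariant induced metric, or they form a manifold of dimension ten.
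\end{abstract}
\maketitle

\section{Introduction}

A complete Riemannian manifold is called \emph{pointwise taut} if the energy on the space of paths between any two non-conjugate points is a perfect Morse function over $\Z_2$ (\cite{TT}, \cite{Le}). Compact Lie groups with bi-invariant metrics are the classical examples. Their conjugate points have even multiplicities, so their loop spaces have homology only in even degrees. Consequently, a left-invariant metric on a compact connected Lie group is pointwise taut if and only if all its geodesic segments have even index. The following question was raised by Gorodski in 2011 and appears in the problem list of Morgan and Pansu.

\begin{question}\label{question}\emph{(\cite{Go}, \cite{MP})}
Suppose that every geodesic segment of a left-invariant metric on a compact connected Lie group has even index. Is the metric bi-invariant?
\end{question}

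Wiesendorf \cite{W1} observed that $SU(2)\times SU(2)$ carries a left-invariant metric that is isometric to a bi-invariant one without being bi-invariant. The question is therefore one about simple groups. For those, he proved that the shortest geodesic loops are one-parameter subgroups generated by coroots of long roots (Theorem \ref{known} below). In \cite{W2} he answered Question \ref{question} affirmatively in rank at most three and announced the case of $Spin(8)$. To our knowledge, no other simple group has been settled. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group whose Lie algebra is $\fr{so}(n)$ with $n\geq 11$, $\fr e_7$ or $\fr e_8$. A left-invariant metric on $G$ has only geodesic segments of even index if and only if it is bi-invariant.
\end{theorem}

We derive it from a result on all simple groups. For a compact simple Lie algebra $\fr g$ with highest root $\theta$, let $\cO(\fr g)$ be the adjoint orbit of $i\theta^\vee$. We call it the \emph{minimal orbit}.

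\begin{theorem}\label{structure}
Let $G$ be a compact simply connected simple Lie group of rank at least two, with a pointwise taut left-invariant metric. Let $A$ be its metric endomorphism with respect to an invariant inner product. Let $F\subset\fr g$ be the manifold of initial velocities of the shortest non-constant geodesic loops $[0,2\pi]\to G$ based at the identity. Then one of the following holds.

\emph{(a)} $F=\cO(\fr h)$ for a simple subalgebra $\fr h\subseteq\fr g$, and $(A-a\op{Id})\fr h$ centralizes $\fr h$ for some $a>0$. In particular, the subgroup with Lie algebra $\fr h$ is totally geodesic and its induced metric is bi-invariant.

\emph{(b)} $\dim F=10$ and $H^4(F;\Z_2)\neq0$.
\end{theorem}

For $G=Sp(n)$, the description of $F$ as the minimal orbit of a totally geodesic subgroup with bi-invariant metric is due to Wiesendorf (\cite[Theorem 11.1]{W2}).

\begin{remark}
We do not settle Question \ref{question} for all simple groups. Apart from the announced case $Spin(8)$, the groups that remain are $SU(n)$ for $n\geq5$, $Sp(n)$ for $n\geq4$, $Spin(9)$, $Spin(10)$, $F_4$ and $E_6$.
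\end{remark}

\subsection{Overview of the proof}
The minimal orbit is a $2$-sphere bundle over a Wolf space, and by \cite{W1} the manifold $F$ is the preimage of a submanifold $M$. If $M$ is quaternionic, then it is totally geodesic and (a) follows. The difficulty is to control the tangent spaces $V$ of $M$ that are not quaternionic.

We do this with three inequalities. The first holds because $F$ is the minimum set of a quadratic form. The second comes from perturbing height functions on $F$. The third comes from the Legendrian property of the cone of long root vectors (cf.\ \cite{LM}). If $V$ is not quaternionic, they form a closed chain, so all of them are equalities. Then $F$ contains a complex projective space, and a Chern class computation gives $\dim F=10$.

\subsection{Structure of the paper}
Section \ref{prelim} contains preliminaries on the minimal orbit and on taut submanifolds. In Section \ref{groups} we recall Wiesendorf's results and prove the first inequality. Section \ref{tangent} determines the tangent spaces of $M$. Theorem \ref{structure} is proved in Section \ref{proofstructure} and Theorem \ref{main} in Section \ref{proofmain}.

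\section{Preliminaries on the minimal orbit and on taut submanifolds}\label{prelim}

\subsection{The minimal orbit}
Let $\fr g$ be compact and simple of rank at least two, and put $\cO=\cO(\fr g)$. We fix the invariant inner product $\langle\ ,\ \rangle$ for which $\cO$ lies in the unit sphere, and extend it complex bilinearly. The following facts are standard (\cite{Wo}).

For $X\in\cO$, the eigenvalues of $\op{ad}_X$ are $0,\pm i,\pm2i$, and the $2i$-eigenspace is a line $\C e$. The vectors $X,\op{Re}e,\op{Im}e$ span a subalgebra $\fr k\cong\fr{su}(2)$, whose unit sphere $S$ lies in $\cO$. If $\fr l$ is the centralizer of $\fr k$, we have an orthogonal decomposition
\[
\fr g=\fr k\oplus\fr l\oplus\fr p,\qquad [\fr p,\fr p]\subseteq\fr k\oplus\fr l .
\]
The centralizer of $X$ is $\R X\oplus\fr l$. For $Y\in\fr k$, the operator $J_Y=\op{ad}_Y|_{\fr p}$ satisfies $J_Y^2=-|Y|^2$. For $\zeta\in\fr l$ we write $\zeta$ also for $\op{ad}_\zeta|_{\fr p}$. This operator commutes with all $J_Y$ and is invertible for generic $\zeta$.

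The subalgebras $\fr k$ form the \emph{Wolf space} $\mathcal W$, a quaternionic symmetric space with tangent space $\fr p$ at $\fr k$. The map $\pi:\cO\to\mathcal W$, $X\mapsto\fr k$, is a bundle with fibres $S$. The map $X\mapsto[\bar e]$ identifies $\cO$ with the projectivized minimal nilpotent orbit of $\fr g_\C$. We denote the hyperplane class by $u\in H^2(\cO;\Z)$. It is the first Chern class of the line bundle $\C e$, and it is non-zero on $S$.

Write $\fr p_\C=\C^2\otimes E$, where $\fr k$ acts on $\C^2$ and $\fr l$ on $E$. Complex conjugation is the product of quaternionic structures on the two factors, both denoted by $j$. For $X\in S$, the $i$-eigenspace of $J_X$ is
\[
\fr p_X^+=\ker J_e=\op{im}J_e=\ell_X\otimes E,
\]
and $X\mapsto\ell_X$ identifies $S$ with $\C P^1$. On $\fr p_X^+$ we consider the symplectic form $\omega$ and the symmetric map $m$ given by
\[
\omega(x,x')=\langle x,J_{\bar e}x'\rangle,\qquad m(x,x')=[x,J_{\bar e}x']_{\fr l}.
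\]
Up to non-zero factors, they come from forms on $E$ that are independent of $X$ and compatible with $j$. We have $\omega(x,jx)\neq0$ for $0\neq x\in E$. Put
\[
m_\zeta=\langle\zeta,m\rangle,\qquad T(x)=\{x'\in E: m(x,x')=0\}.
\]
We call $x$ \emph{null} if $m(x,x)=0$. A subspace is \emph{null} if all its vectors are.

\begin{lemma}\label{null}
\emph{(i)} A non-zero null vector $x\in\fr p^+_X$ is a long root vector for a Cartan subalgebra containing $X$, and $T(x)$ is $\omega$-isotropic. In particular, null subspaces are isotropic.

\emph{(ii)} A symplectic subspace $E_0\subseteq E$ has only finitely many null Lagrangian subspaces.
\end{lemma}

\begin{proof}
(i) The vector $[x,J_{\bar e}x]$ lies in $\C X\oplus\fr l_\C$, and its components are multiples of $\omega(x,x)$ and $m(x,x)$. Hence $\op{ad}_x^2\bar e=0$ and $\op{Ad}_{\exp tx}\bar e=\bar e+t[x,\bar e]$. Letting $t\to\infty$, we see that $[x,\bar e]$ is a minimal nilpotent element. So is $x$, which is conjugate under $\exp\fr k$ to a multiple of it. The coroot of $x$ is a multiple of $[x,\bar x]$ and commutes with $X$. We may thus choose a Cartan subalgebra with $X=i\theta^\vee$ and $x=e_\beta$, where $\beta$ is long.

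The roots in $\fr p^+_X$ are the $\gamma$ with $\gamma(\theta^\vee)=1$, and $\omega$ pairs $\gamma$ with $\theta-\gamma$. Since $\theta(\beta^\vee)=1$, the $e_\gamma$ with $\gamma(\beta^\vee)\geq1$ span an isotropic subspace. If $\gamma(\beta^\vee)\leq0$, then $\gamma((\theta-\beta)^\vee)\geq1$. In that case $[e_\gamma,e_{\beta-\theta}]$ is a root vector in $\fr l_\C$ or a non-zero multiple of $(\theta-\beta)^\vee$, so $m(e_\gamma,x)\neq0$. These values have distinct weights. Hence $T(x)$ lies in the above isotropic subspace.

(ii) If $\Lambda$ is a null Lagrangian subspace and $0\neq x\in\Lambda$, then $T(x)\cap E_0=\Lambda$ by (i). The velocity at $x$ of any curve of null vectors lies in $T(x)$. Hence every smooth curve of null Lagrangian subspaces is constant. As they form an algebraic set, this set is finite.
\end{proof}

For $w\in\fr p$, put $\Pi_w=\{Y\in\fr k:[w,J_Yw]_{\fr l}=0\}$.

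\begin{lemma}\label{plane}
Let $w\in\fr p$ be a unit vector with $\Pi_w\neq0$. Then $\Pi_w$ is a plane, and $\cO\cap(\fr k\oplus\R w)$ is the union of $S$ and the unit sphere of $\Pi_w\oplus\R w$.
\end{lemma}

\begin{proof}
For every $Y\in\fr k$ we have $[w,J_Yw]_{\fr k}=Y$. If $Y\in\Pi_w$ is a unit vector, then $Y,w,J_Yw$ span a copy of $\fr{so}(3)$, whose unit vectors are all conjugate to $Y$. Thus the unit sphere of $\Pi_w\oplus\R w$ lies in $\cO$. In particular, $w\in\cO$.

Since $\op{ad}_w$ interchanges $\fr k\oplus\fr l$ and $\fr p$, the two-dimensional $(-4)$-eigenspace of $\op{ad}_w^2$ meets $\fr k\oplus\fr l$ in a line. If $Y'$ is the component of $Y\in\fr k$ in this line, then
\[
|[w,J_Yw]_{\fr l}|^2=|\op{ad}_w^2Y|^2-|\op{ad}_wY|^2=12|Y'|^2 .
\]
So $\dim\Pi_w\geq2$. Also $\Pi_w\neq\fr k$, because $S$ is not null-homologous in $\cO$.

Let $X\in S$ be normal to $\Pi_w$. Then $[w,J_ew]_{\fr l}=0$, which says that $J_ew$ is null. By Lemma \ref{null}, $\fr k$ and $w$ lie in a subalgebra $\fr{su}(3)$ generated by two long roots. There we may take $X=\op{diag}(i,-i,0)$ and $w=E_{13}-E_{31}$. An element of $\cO\cap\fr{su}(3)$ has the norm of $X$ and eigenvalue differences in $i\Z$, so its eigenvalues are $0,\pm i$. The last claim follows from $\det(Y+sw)=-is^2\langle X,Y\rangle$ for $Y\in\fr k$.
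\end{proof}

\subsection{Even submanifolds}
Let $h_\zeta=\langle\zeta,\cdot\rangle$ denote the height function of a vector $\zeta$ in a Euclidean space.

\begin{definition}
A closed connected submanifold $C$ of the unit sphere is called even if every non-degenerate critical point of every height function on $C$ has even index.
\end{definition}

An even submanifold is taut. By Ozawa's theorem \cite{Oz}, all squared distance functions on a compact taut submanifold are Morse--Bott. Hence so are all height functions on $C$.

\begin{lemma}\label{even}
Let $C$ be even, let $C'$ be a critical component of $h_\zeta|_C$, and let $H_X$ be the Hessian at $X\in C'$.

\emph{(i)} The eigenvalues of $H_X$ have even multiplicities, and $C'$ is even.

\emph{(ii)} If $C=-C$ and $C'=-C'$, then $H_X$ has signature zero.

\emph{(iii)} In the situation of \emph{(ii)}, suppose that $C'$ is a great $2$-sphere, or a product of two round $2$-spheres centred at the origin in orthogonal $3$-spaces. Let $\eta$ be orthogonal to the span of $C'$, and let $\Phi(X)$ be the critical value of $w\mapsto\frac12H_X(w,w)+\langle\eta,w\rangle$ on $T_XC$. Then $\Phi$ is the restriction to $C'$ of a linear function.
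\end{lemma}

\begin{proof}
(i) Replacing $\zeta$ by $\zeta+tX$ replaces $H_X$ by $H_X-t\op{Id}$, which gives the first claim. In particular, the index $\lambda$ of $C'$ is even. A non-degenerate critical point of index $k$ of $h_\xi|_{C'}$ gives one of index $\lambda+k$ of $h_{\zeta+\varepsilon\xi}|_C$, for small $\varepsilon>0$. So $k$ is even.

(ii) The index is constant on $C'$, and $H_{-X}=-H_X$.

(iii) Eliminate the variables normal to $C'$ from $h_{\zeta+\varepsilon\eta+\varepsilon^2\xi}$ by the implicit function theorem. The reduced function on $C'$ is $\varepsilon^2(\Phi+h_\xi)+O(\varepsilon^3)$. As in (i), all non-degenerate critical points of $\Phi+h_\xi$ have even index, for every $\xi$.

At any point of a round sphere, a linear function can have any gradient, together with any multiple of the metric as its Hessian. If $C'=S^2$, the Hessian of $\Phi$ is therefore everywhere a multiple of the metric. So $\nabla\Phi$ is a conformal gradient field and $\Phi$ is affine. If $C'=S^2\times S^2$, we first add a large multiple of the metric of one factor to the Hessian. The same argument then shows that $\Phi$ is affine on each factor separately. In both cases $\Phi$ is odd, so it has no constant or bilinear term.
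\end{proof}

\section{Pointwise taut Lie groups}\label{groups}

Let $G$, $A$ and $F$ be as in Theorem \ref{structure}, and put $f(X)=\langle AX,X\rangle$. The critical points of $f|_{\cO}$ are the $X\in\cO$ with $[X,AX]=0$, that is, those for which $\exp(tX)$ is a geodesic. We use the following results of Wiesendorf.

\begin{theorem}\label{known}
\emph{(i) (\cite[Theorem A, Lemmas 8.3 and 9.1]{W1})} $F=\pi^{-1}(M)$ for a closed connected submanifold $M$ of $\mathcal W$.

\emph{(ii) (\cite[Proposition 3.1]{W1})} $f|_{\cO}$ is a perfect Morse--Bott function with even indices, whose critical components have free integral homology concentrated in even degrees. This holds in rank one as well.

\emph{(iii) (\cite[Proposition 2.3]{W1})} $F$ is an even submanifold of $\fr g$.
\end{theorem}

It follows that $F$ is the minimum set of $f|_{\cO}$, and that
\begin{equation}\label{onto}
H^*(\cO;\Z)\longrightarrow H^*(F;\Z)\quad\text{is surjective.}
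\end{equation}
Let $a$ be the minimum value. Fix $\fr k\in M$ and put $V=T_{\fr k}M\subseteq\fr p$. For $X\in S$ we have
\[
T_XF=X^\perp\oplus J_XV,\qquad AX=aX+b(X),\quad b(X)\in\fr l,
\]
where $X^\perp$ is taken in $\fr k$.

For $\zeta\in\fr l$, the sphere $S$ consists of critical points of $h_\zeta|_{\cO}$. The Hessian at $X$ has $X^\perp$ in its kernel. On the vector $[y,X]=-J_Xy$, $y\in\fr p$, its value is
\[
D^X_\zeta(y)=\langle\zeta,[y,[y,X]]\rangle=\langle J_X\zeta y,y\rangle .
\]
Since $h_\zeta|_F$ is Morse--Bott and $F=-F$, Lemma \ref{even} gives:
\begin{equation}\label{signature}
D^X_\zeta|_V\ \text{has signature zero, and its rank is independent of }X\in S.
\end{equation}
Similarly, put $P(y)=f(y)-a|y|^2$ for $y\in\fr p$. Half the Hessian of $f|_{\cO}$ on $[y,X]$ is
\begin{equation}\label{hessf}
q_X(y)=P(J_Xy)+D^X_{b(X)}(y).
\end{equation}
By Theorem \ref{known}, the form $q_X$ is positive semidefinite with kernel $V$.

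Let $V_0$ be the largest $\fr k$-invariant subspace of $V$. We call $V$ \emph{quaternionic} if $V=V_0$. Write
\[
(V_0)_\C=\C^2\otimes E_0,\qquad \mathcal U_X:=V_\C\cap\fr p^+_X=\ell_X\otimes E_X .
\]
Then $E_0\subseteq E_X$ and $E_{-X}=jE_X$. The space $E_0$ is $j$-invariant and hence symplectic. We put
\[
d=\dim_\R V,\qquad n_0=\dim_\C E_0,\qquad n_X=\dim_\C E_X,
\]
so that $\dim V_0=2n_0$ and $\dim(V\cap J_XV)=2n_X$.

\begin{lemma}\label{first}
For every $X\in S$ we have $n_X-n_0\leq\frac d2-n_X$.
\end{lemma}

\begin{proof}
Let $X_1,X_2,X_3$ be an orthonormal basis of $\fr k$, and write $J_i,q_i$ for $J_{X_i},q_{X_i}$. The form $D^{X_i}_\zeta$ is invariant under $J_i$ and changes sign under $J_k$ for $k\neq i$. Hence \eqref{hessf} gives, for all $z\in\fr p$,
\[
2P(z)+q_3(z)=q_1(J_1z)+q_1(J_2z)+q_3(J_3z).
\]
So $P>0$ on $V\setminus V_0$. Polarizing, we also see that $V_0$ lies in the kernel of $P$.

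By \eqref{hessf}, $D^X_{b(X)}=-P\circ J_X$ on $V$. Thus $D^X_{b(X)}|_V$ has $V_0$ in its kernel and is negative definite on $(V\cap J_XV)/V_0$. Its signature is zero by \eqref{signature}, so $4(n_X-n_0)\leq d-2n_0$.
\end{proof}

\section{The tangent spaces of $M$}\label{tangent}

\subsection{A generic height function}
Choose $\zeta\in\fr l$ which is invertible on $\fr p$ and for which the rank in \eqref{signature} is maximal. These $\zeta$ form a dense open subset of $\fr l$. Let $C$ be the critical component of $h_\zeta|_F$ containing $S$. It is even and $C=-C$. For $X\in S$, we have $T_XC=X^\perp\oplus N_X$, where
\[
N_X=J_X\ker(D^X_\zeta|_V)=\{w\in\fr p:\ \zeta w\perp V,\ J_Xw\in V\}.
\]
The dimension of $N_X$ is independent of $X$. Put $N=\bigcup_{X\in S}N_X$. If $N=0$, then $C=S$.

\begin{lemma}\label{degenerate}
Suppose that $N\neq0$. Then $N$ is a three-dimensional vector space, and there are an isomorphism $\nu:N\to\fr k$ and a non-zero $\vartheta\in V^\perp\subseteq\fr p$ with
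\begin{equation}\label{rankone}
J_Yw\equiv\langle\nu(w),Y\rangle\,\vartheta\pmod V\qquad(w\in N,\ Y\in\fr k).
\end{equation}
Moreover, $C$ is a product of two round $2$-spheres centred at the origin in orthogonal $3$-spaces of $\fr k\oplus N$.
\end{lemma}

\begin{proof}
Let $w=J_Xy\in N_X$ be a unit vector. By the maximality of the rank, $D^X_{\zeta'}(y)=0$ for all $\zeta'\in\fr l$. This means that $X\in\Pi_w$, and by \eqref{hessf} it also gives $P(w)=0$. By Lemma \ref{plane}, $\Pi_w$ is a plane and the unit sphere of $\Pi_w\oplus\R w$ lies in $\cO$. Since $A\fr k\perp\fr p$, we have $f=a$ on this sphere, so it lies in $F$. Hence $w\in T_YF$, that is, $J_Yw\in V$, for all $Y\in\Pi_w\cap S$. We have shown that, for $0\neq w\in N$ and $Y\in S$,
\[
w\in N_Y\iff J_Yw\in V\iff Y\in\Pi_w .
\]

Any two planes in $\fr k$ contain a common unit vector. So any two elements of $N$ lie in a common $N_Y$, and $N$ is a vector space. The maps $\fr k\to\fr p/V$, $Y\mapsto J_Yw$, with $w\in N$, form a linear space, and have rank one for $w\neq0$. They therefore have a common kernel or a common image. A common kernel is impossible, because every $N_Y$ is non-zero. This gives \eqref{rankone} with $\nu$ injective. As $N_Y=\nu^{-1}(Y^\perp)$ has constant dimension, $\nu$ is onto. In particular, $\dim C=4$.

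If $\eta\perp\fr k\oplus N$, then $h_\eta|_C$ is critical along $S$, with Hessian of rank at most two. By Lemma \ref{even}, this Hessian has signature zero and even index, so it vanishes. The Morse--Bott property forces $h_\eta=0$ on $C$. Thus $C\subseteq\cO\cap(\fr k\oplus N)$. By Lemma \ref{plane}, the latter set is
\[
\{Y+w\in\fr k\oplus N:\ |Y|^2+|w|^2=1,\ \langle Y,\nu(w)\rangle=0\}.
\]
This is a connected $4$-manifold, so it equals $C$. At $X\in S$, the height function of $\nu^T X$ has second order term $-\langle v,\nu(w)\rangle$ on $X^\perp\oplus N_X$. By Lemma \ref{even}(i), the two singular values of $\nu:N_X\to X^\perp$ coincide. This holds for all $X$, so $\nu$ is a similarity, and the last claim follows.
\end{proof}

\begin{lemma}\label{second}
For every $X\in S$, the kernel of the form $m_\zeta|_{E_X}$ has dimension at least $\frac d2-n_X$.
\end{lemma}

\begin{proof}
Consider the symmetric forms
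\[
B_Y(w,w')=-\langle\zeta^{-1}J_Yw,w'\rangle,\qquad w,w'\in V^\perp,
\]
which depend linearly on $Y\in\fr k$. For $Y\in S$, the kernel of $B_Y$ is $\zeta N_Y$. We first prove that their complex extensions satisfy
\begin{equation}\label{half}
\op{rank}B_e\leq\tfrac12\dim V^\perp .
\end{equation}

Let $x\in\fr p$ be orthogonal to $\zeta N$. By Lemma \ref{degenerate}, we may apply Lemma \ref{even}(iii) to $C\subseteq F$ and $\eta=\zeta x$. For $Y\in S$, the number $\Phi(Y)$ is the critical value of $y\mapsto\frac12(D^Y_\zeta(x+y)-D^Y_\zeta(x))$ on $V$. Hence the critical value of $D_\zeta^Y$ on $x+V$ is linear in $Y$. If $x'$ is a critical point, then $w=J_Y\zeta x'$ lies in $V^\perp$ and satisfies $B_Y(w,\cdot)=\langle x,\cdot\rangle|_{V^\perp}$. The critical value is $B_Y(w,w)$.

Suppose that $N=0$. Then $x$ is arbitrary, and we have shown that $B_Y^{-1}$ agrees on $S$ with a linear function $\Sigma_Y$ of $Y$. Thus $\Sigma_YB_Y=\langle Y,Y\rangle\op{Id}$ for all $Y\in\fr k_\C$. Therefore
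\[
\Sigma_eB_e=0,\qquad\Sigma_eB_{\bar e}+\Sigma_{\bar e}B_e=2\langle e,\bar e\rangle\op{Id}.
\]
Since $\Sigma_e$ and $\Sigma_{\bar e}$ have equal rank, the second identity gives $\op{rank}\Sigma_e\geq\frac12\dim V^\perp$. The first then gives \eqref{half}.

Suppose that $N\neq0$. By \eqref{rankone},
\[
B_Y(\zeta w,w')=-\langle\nu(w),Y\rangle\langle\vartheta,w'\rangle\qquad(w\in N,\ w'\in V^\perp).
\]
The symmetry of $B_Y$ on $\zeta N$ forces $\vartheta\perp\zeta N$. So, for $Y\in S$, the $B_Y$-orthogonal space of $\zeta N$ is the fixed hyperplane $L=V^\perp\cap\vartheta^\perp$, and $B_Y$ induces a non-degenerate form $B'_Y$ on $L/\zeta N$. The vector $J_Y\zeta x'$ above lies in $L$, since $x\perp\zeta N$. Hence $(B'_Y)^{-1}$ is linear in $Y\in S$. As before, $\op{rank}B'_e\leq\frac12(\dim V^\perp-4)$. Restriction to a hyperplane lowers the rank by at most two, so \eqref{half} holds again.

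Now let $w\in\ker B_e$ and put $r=\zeta^{-1}J_ew$. Then $r\in V_\C\cap\fr p_X^+=\mathcal U_X$. The operator $J_eJ_{\bar e}$ is scalar on $\fr p^+_X$, so for $r'\in\mathcal U_X$ we have
\[
m_\zeta(r,r')=\langle J_ew,J_{\bar e}r'\rangle=-\langle w,J_eJ_{\bar e}r'\rangle=0 .
\]
The kernel of the map $w\mapsto r$ is $V_\C^\perp\cap\fr p^+_X=(V_\C+\fr p^+_X)^\perp$, which has dimension $\dim E-d+n_X$. By \eqref{half}, $\dim\ker B_e\geq\dim E-\frac d2$. Subtracting gives the claim.
\end{proof}

\subsection{The two types of tangent space}

\begin{prop}\label{dichotomy}
If $V$ is not quaternionic, then $E_X$ is a null subspace of dimension $d/4$ for every $X\in S$.
\end{prop}

\begin{proof}
Fix $X$. For $\zeta\in\fr l_\C$, let $R_\zeta$ be the kernel of $m_\zeta|_{E_X}$, and let $c$ be its minimal dimension. Generic real $\zeta$ attain the minimum, so $c\geq\frac d2-n_X$ by Lemma \ref{second}. The two sides of the inequality in Lemma \ref{first} have sum $\frac d2-n_0>0$. Hence $c>0$.

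Let $\mathcal Y\subseteq E_X$ be the Zariski closure of the union of the $R_\zeta$ of dimension $c$. It is an irreducible cone. Take a generic pair $(\zeta,r)$ with $r\in R_\zeta$, so that $r\neq0$ is a smooth point of $\mathcal Y$. For any $\zeta'\in\fr l_\C$, there is a curve $r(s)\in R_{\zeta+s\zeta'}$ through $r$. Its velocity $\dot r$ satisfies
\begin{equation}\label{derivative}
m_\zeta(\dot r,\cdot)=-m_{\zeta'}(r,\cdot)\quad\text{on }E_X .
\end{equation}
Evaluating at $r$ shows that $r$ is null. So $\mathcal Y$ consists of null vectors, and $T_r\mathcal Y\subseteq T(r)\cap E_X$. Put $t=\dim(T(r)\cap E_X)$. The right-hand sides of \eqref{derivative} form a space of dimension $n_X-t$, and $R_\zeta\subseteq T_r\mathcal Y$. Therefore
\[
c+n_X-t\leq\dim\mathcal Y\leq t .
\]

Let $Z$ be the kernel of $\omega|_{E_X}$. Since $T(r)$ is isotropic, $2t\leq n_X+\dim Z$. Since $E_0$ is symplectic, $\dim Z\leq n_X-n_0$. Together with Lemmas \ref{first} and \ref{second}, this gives
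\[
c\leq2t-n_X\leq\dim Z\leq n_X-n_0\leq\tfrac d2-n_X\leq c .
\]
So equality holds throughout. In particular, $E_X=Z\oplus E_0$, and $n_X=\frac d4+\frac{n_0}2$ is independent of $X$.

Moreover, $T_r\mathcal Y$ is a maximal isotropic subspace of $E_X$, so it contains $Z$. As this holds at generic points, $\mathcal Y+Z=\mathcal Y$. Since $\mathcal Y$ consists of null vectors, $Z$ is null and $\mathcal Y\subseteq T(z)\cap E_X$ for every $z\in Z$. For $z\neq0$ the latter space is isotropic, so its dimension is at most $t=\dim\mathcal Y$. Thus $\mathcal Y=T(z)\cap E_X$, and
\[
\Lambda_X:=\mathcal Y\cap E_0=T(z)\cap E_0
\]
is a null Lagrangian subspace of $E_0$.

The spaces $E_X$, $Z$ and $\Lambda_X$ have constant dimensions, so they depend continuously on $X$. By Lemma \ref{null}(ii), $\Lambda_X$ is constant. But $\Lambda_{-X}=j\Lambda_X$, and a non-zero isotropic subspace cannot be $j$-invariant. Hence $E_0=0$, and $E_X=Z$ is null of dimension $d/4$.
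\end{proof}

\section{Proof of Theorem \ref{structure}}\label{proofstructure}

\subsection{The type is constant}
The set of points of $M$ with quaternionic tangent space is closed. We claim that it is open. Otherwise, after conjugating by elements close to the identity, we obtain subspaces $V^{(i)}\subseteq\fr p$ as in Proposition \ref{dichotomy} that converge to a quaternionic $V\neq0$. Here $\dim E_0=d/2$. Every limit of spaces $E^{(i)}_{X_i}$ is thus a null Lagrangian subspace of $E_0$.

By Lemma \ref{null}(ii) and the connectedness of $S$, along a subsequence $E^{(i)}_X$ converges to the same null Lagrangian subspace for all $X$. Since $E^{(i)}_{-X}=jE^{(i)}_X$, this subspace is $j$-invariant, which is impossible. So either all tangent spaces of $M$ are quaternionic, or none is.

\subsection{The quaternionic case}
A quaternionic submanifold of a quaternionic K\"ahler manifold is totally geodesic (\cite{Gr}). Hence $V$ is a $\fr k$-invariant Lie triple system, $\fr h=\fr k+V+[V,V]$ is a subalgebra, and $F$ is the orbit of $X\in S$ under the corresponding subgroup. The eigenvalue $2i$ of $\op{ad}_X$ is simple, so $\fr k$ lies in one simple ideal of $\fr h$, where it belongs to a long root. As $\fr k$ generates $\fr h$ as an ideal, $\fr h$ is simple and $F=\cO(\fr h)$.

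For every $\fr k\in M$, the space $(A-a\op{Id})\fr k$ centralizes $\fr k$. Consider the map
\[
(e,e')\longmapsto[\overline{e'},(A-a\op{Id})e]
\]
on pairs of minimal nilpotent elements of $\fr h_\C$. It is holomorphic in $e$, antiholomorphic in $e'$ and zero on the diagonal. Hence it vanishes identically. Minimal nilpotent elements span $\fr h_\C$, so $(A-a\op{Id})\fr h$ centralizes $\fr h$. In particular, $[X,AX]=0$ and $f(X)=a|X|^2$ for all $X\in\fr h$. This is (a).

\subsection{The non-quaternionic case}
Put $c=d/4\geq1$. By Proposition \ref{dichotomy}, the spaces $\mathcal U_X$ form a complex vector bundle $\mathcal U$ of rank $c$ over $F$. We compute its first Chern class in two ways.

\smallskip\noindent\emph{On a fibre.}
Over $S=\C P^1$, the bundle $\mathcal U$ is the kernel of the holomorphic map from the trivial bundle $V_\C$ to $(\C^2/\ell_X)\otimes E$. The image has rank $3c$ and lies in a sum of line bundles of degree one. Hence $\deg\mathcal U\geq-3c$.

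Suppose that the bundle $X\mapsto E_X$ has a summand of degree at least $-1$. Then there is a non-zero linear map $\varphi:\C^2\to E$ with $\varphi(\ell_X)\subseteq E_X$ for all $X$. If $h\in\ell_X$ and $\varphi(h)\neq0$, the isotropic space $T(\varphi(h))$ contains both $E_X$ and $\varphi(\C^2)$, because these spaces are null. By continuity, $\omega(\varphi(\C^2),E_X)=0$ for all $X$. This is impossible, since $j\varphi(h)\in E_{-X}$. So all summands have degree at most $-2$, and $\deg\mathcal U=-3c$. The bundle $\C e=\ell_X^{2}$ has degree $-2$.

By the Leray--Hirsch theorem, $H^2(F;\mathbb Q)=\pi^*H^2(M;\mathbb Q)\oplus\mathbb Qu$. The involution $X\mapsto-X$ fixes the first summand, and takes $\C e$ and $\mathcal U$ to their conjugates. So $c_1(\mathcal U)$ is a rational multiple of $u$, and
\begin{equation}\label{chern}
c_1(\mathcal U)=\tfrac{3c}2\,u .
\end{equation}

\smallskip\noindent\emph{On a projective space.}
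Let $0\neq x\in\mathcal U_X$. By Lemma \ref{null}, we may write $X=i\theta^\vee$ and $x=e_\beta$. The orbit $\Gamma$ of $X$ under the root subgroup $SU(2)_\beta$ is the projective line spanned by $\bar e$ and $[x,\bar e]$. Put $\xi=i(2\theta^\vee-\beta^\vee)$. For every root $\gamma$ with $\gamma(\theta^\vee)>0$, we have $\gamma(2\theta^\vee-\beta^\vee)\geq0$, with equality only for $\gamma=\beta$. So $\Gamma$ is a non-degenerate manifold of local maxima of $h_\xi|_{\cO}$.

Now $T_X\Gamma\subseteq V\cap J_XV\subseteq T_XF$. Hence the Morse--Bott function $h_\xi|_F$ has a two-dimensional critical component through $X$. Since $\Gamma$ is a component of its level set in $\cO$, this critical component is $\Gamma$. Thus $F$ contains the linear space
\[
\mathbb P=\mathbb P\big(\C\bar e\oplus[\mathcal U_X,\bar e]\big)\cong\C P^c .
\]

The subspace $\C\bar e\oplus[\mathcal U_X,\bar e]$ of $\fr g_\C$ is abelian, because $\mathcal U_X$ is isotropic. At a point $X'\in\mathbb P$, with root vector $e'$, the tangent space of the minimal nilpotent orbit at $\overline{e'}$ is $\C\overline{e'}\oplus[\fr p^+_{X'},\overline{e'}]\oplus\C X'$. Only the first two summands commute with $\overline{e'}$. So the holomorphic tangent space of $\mathbb P$ at $X'$ lies in $\fr p^+_{X'}\cap(T_{X'}F)_\C=\mathcal U_{X'}$. Comparing ranks gives $T\mathbb P=\mathcal U|_{\mathbb P}$.

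By \eqref{chern}, $c+1=\frac{3c}2$. Hence $c=2$ and $\dim F=4c+2=10$. Finally, $u^2$ is non-zero modulo two on $\mathbb P\subset F$. This is (b). \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

Bi-invariant metrics have even indices, so only the converse needs proof. Both properties are unaffected by coverings, and we may assume that $G$ is simply connected. If Theorem \ref{structure}(a) holds with $\fr h=\fr g$, then $A=a\op{Id}$. We treat the other possibilities using \eqref{onto}.

\subsection{The cohomology of minimal orbits}
Cohomology is integral unless stated otherwise. The Schubert basis of $H^*(\cO(\fr h))$ and Chevalley's formula for multiplication by $u$ (\cite{BGG}) give the following facts.

\begin{center}
\begin{tabular}{ll}
$\fr{su}(k)$, $k\geq3$ & $b_2=2$\\
$\fr{sp}(k)$, $k\geq1$ & $u$ is divisible by $2$\\
$\fr{so}(k)$, $k\geq7$ & $b_4\geq2$\\
$\fr{so}(7)$ & $u:H^4\to H^6$ has matrix $\left(\begin{smallmatrix}2&1\\0&1\end{smallmatrix}\right)$\\
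$\fr g_2$ & the dimension is $10$, and $b_4=1$\\
$\fr f_4$ & $u^3$ is divisible by $2$\\
$\fr e_6$ & $b_6=2$\\
$\fr e_7$ & $H^{2k}=\Z u^k$ for $k\leq3$, and $b_8=2$\\
$\fr e_8$ & $H^{2k}=\Z u^k$ for $k\leq4$
\end{tabular}
\end{center}

An element of $\cO(\fr{so}(n))$ is an orthogonal complex structure on a $4$-plane of $\R^n$, extended by zero. Thus $\cO(\fr{so}(n))=V_4(\R^n)/U(2)$, where the Stiefel manifold $V_4(\R^n)$ is $(n-5)$-connected. For $n\geq11$, the cohomology in degrees at most six is therefore generated by the Chern classes $c_1=\pm u$ and $c_2$ of this $4$-plane.

Modulo two, $u$ and $c_2$ are Stiefel--Whitney classes of real bundles that are defined on $\cO/\{\pm1\}$. By \eqref{onto}, for all the groups in the theorem we conclude that
\begin{equation}\label{low}
H^2(F)=\Z u,\qquad H^6(F)=u\cdot H^4(F),
\end{equation}
and that every class in $H^{\leq6}(F;\Z_2)$ is pulled back from $F/\{\pm1\}$.

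\subsection{Dimension ten}
Here we follow an argument used for quadrics in \cite[Proposition 3.1]{W2}. Suppose that $\dim F=10$ and $H^4(F;\Z_2)\neq0$. By Poincar\'e duality, the top class modulo two is a product of classes of degrees four and six. It is thus pulled back under the double covering $F\to F/\{\pm1\}$, which is impossible.

So $F=\cO(\fr h)$ as in Theorem \ref{structure}(a), and $\fr h\not\cong\fr g_2$. The class $u$ restricts to the corresponding class of $\cO(\fr h)$. By \eqref{low}, $\fr h$ is not isomorphic to $\fr{su}(k)$, $\fr{sp}(k)$ or $\fr{so}(7)$ either.

\subsection{The groups $E_7$ and $E_8$}
By \eqref{onto}, $H^{2k}(F)=\Z u^k$ for $k\leq3$, and also for $k=4$ if $\fr g=\fr e_8$. The table leaves only $\fr h=\fr g$.

\subsection{The orthogonal groups}
The subalgebra $\fr h\subseteq\fr{so}(n)$ has Dynkin index one, since its long root subalgebras are long root subalgebras of $\fr{so}(n)$. Among the remaining types, the only such subalgebras are the standard $\fr{so}(k)$ with $8\leq k\leq n$ (\cite{Dy}).

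The first non-zero reduced cohomology group of $V_4(\R^k)$ lies in degree $s=k-4$ if $k$ is even, and in degree $s=k-3$ if $k$ is odd. As $s$ is even, its transgression to $H^{s+1}(BU(2))$ vanishes. So some class in $H^s(F)$ has non-zero pull-back to $V_4(\R^k)$. By \eqref{onto}, this class extends to $\cO$. Hence $H^s(V_4(\R^n))\neq0$ and $s\geq n-4$. Therefore $k=n$, or else $k=n-1$ and $n$ is even.

It remains to treat $\fr h=\fr{so}(v^\perp)$, for a unit vector $v\in\R^n$. Its centralizer is zero, so $A=a\op{Id}$ on $\fr h$, and $A$ preserves $v\wedge v^\perp$. Choose an orthonormal basis $v_1,\dots,v_{n-1}$ of $v^\perp$ with $A(v\wedge v_i)=a_i\,v\wedge v_i$. The sign changes of $v_3,\dots,v_{n-1}$ induce a finite group of isometric automorphisms of $G$. The identity component $K$ of its fixed point set is the group $Spin(3)$ of the span of $v,v_1,v_2$.

A manifold is pointwise taut if and only if the energy is Morse--Bott for all pairs of endpoints (\cite[Theorem 2.9]{W0}). This property passes to $K$, because its critical sets and their null spaces are the fixed parts of those of $G$. By Theorem \ref{known}(ii), $f$ is perfect on the unit $2$-sphere of the Lie algebra of $K$. A non-constant quadratic form on $S^2$ attains one of its extrema at exactly two points, so it is not perfect. Hence $a_1=a_2=a$. The ordering of the basis was arbitrary, so $A=a\op{Id}$. \qed

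\begin{thebibliography}{99}
\bibitem{BGG} I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973), no. 3, 1--26.
\bibitem{Dy} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--244.
\bibitem{Go} C. Gorodski, \emph{Conjugate points in Lie groups with left-invariant metrics}, MathOverflow, question 66924 (2011).
\bibitem{Gr} A. Gray, \emph{A note on manifolds whose holonomy group is a subgroup of $Sp(n)\cdot Sp(1)$}, Michigan Math. J. 16 (1969), 125--128.
\bibitem{LM} J. M. Landsberg, L. Manivel, \emph{Legendrian varieties}, Asian J. Math. 11 (2007), 341--359.
\bibitem{Le} M. Leitschkis, \emph{Pointwise taut Riemannian manifolds}, Comment. Math. Helv. 81 (2006), 523--541.
\bibitem{MP} F. Morgan, P. Pansu, \emph{A list of open problems in differential geometry}, S\~ao Paulo J. Math. Sci. 15 (2021), 305--321, Question 9.
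\bibitem{Oz} T. Ozawa, \emph{On critical sets of distance functions to a taut submanifold}, Math. Ann. 276 (1986), 91--96.
\bibitem{TT} C.-L. Terng, G. Thorbergsson, \emph{Taut immersions into complete Riemannian manifolds}, in: Tight and Taut Submanifolds, MSRI Publ. 32 (1997), 181--228.
\bibitem{W0} S. Wiesendorf, \emph{Taut submanifolds and foliations}, J. Differential Geom. 96 (2014), 457--505.
\bibitem{W1} S. Wiesendorf, \emph{The first critical manifold and midpoint rigidity on pointwise taut Lie groups}, arXiv:2612.33375.
\bibitem{W2} S. Wiesendorf, \emph{Perfect quadratic forms on oriented two-planes and biinvariance in low rank}, arXiv:2612.40737.
\bibitem{Wo} J. A. Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. 14 (1965), 1033--1047.
\end{thebibliography}
\end{document}
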